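\documentclass{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\cub}{\operatorname{cub}}
\newcommand{\sph}{\operatorname{sph}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ninf}[1]{\|#1\|_\infty}

\begin{document}
\title{Sphericity of Unit Cube Graphs and the Sign-Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{cubicity} $\cub(G)$ of a graph $G$ is the least dimension in
which $G$ is an intersection graph of axis-parallel unit cubes. Its
\emph{sphericity} $\sph(G)$ is the least dimension in which $G$ is an
intersection graph of congruent Euclidean balls. It has been known since
the 1980s that graphs of sphericity $2$ can have arbitrarily large
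cubicity, and that the sphericity can exceed the cubicity.

In this paper we prove that the sphericity is bounded by a function of the
cubicity. More precisely, the largest sphericity of a graph of cubicity at
most $d$ is $\Omega(4^d/d^4)$ and $O(4.52^d)$. We do not know the exact
base of the exponential.

We also characterize the graph classes of bounded sphericity. Let $\sr(G)$
be the sign-rank of $G$, and let $\rho(G)$ be the least $\rho\ge1$ such that
every ball of radius $r$ in $G$ can be covered by $(r+1)^\rho$ cliques. We
show that every graph satisfies
$\max\{\sr(G)-2,\rho(G)/3\}\le\sph(G)\le2^{O(\rho(G))}\sr(G)$. Thus a class
has bounded sphericity if and only if both $\sr$ and $\rho$ are bounded on
it.
\end{abstract}

\section{Introduction}
All graphs are simple and, except for the grid $\Z^d_\infty$ defined below,
finite. We write $|x|$ for the Euclidean norm and $\ninf{x}$ for the maximum
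norm. A \emph{representation} of a graph $G(V,E)$ in a normed space assigns a
point to each vertex so that two distinct vertices are adjacent exactly when
their points are at distance at most $1$. By scaling, any other positive
threshold may be used. The least $d\ge1$ for which $G$ has a representation
in $(\R^d,\ninf{\cdot})$ is the \emph{cubicity} $\cub(G)$. For
$(\R^d,|\cdot|)$ it is the \emph{sphericity} $\sph(G)$. Cubicity is due to
Roberts \cite{roberts}. Sphericity was studied by Havel \cite{havel}, in
connection with molecular conformation, and by Maehara \cite{space}.
Deciding whether $\sph(G)\le k$ is NP-hard for $k=2$ \cite{breu} and for
every larger fixed $k$ \cite{kang}.

Maehara \cite{space} proved that a non-complete graph with $n$ vertices and
clique number $\omega$ has sphericity at most $n-\omega$. Reiterman, R\"odl
and \v{S}i\v{n}ajov\'a \cite{rrs} showed that almost all graphs have
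sphericity linear in $n$, and Bilu and Linial \cite{bilu} gave spectral lower
bounds. Frankl and Maehara \cite{fmJL} obtained the upper bound
$O(\Delta^2\log n)$ for graphs of maximum degree $\Delta$. Michael and Quint
\cite{michael} bounded the sphericity by the edge clique cover number.
Recently Bl\"asius, Gro{\ss}kreutz and von der Heydt \cite{hyperbolic}
compared sphericity with its hyperbolic counterpart.

Our subject is the comparison of sphericity with cubicity. The two notions
coincide in dimension $1$. Havel \cite{havel} found graphs of sphericity $2$
and arbitrarily large cubicity. In the other direction, Fishburn
\cite{fishburn} constructed graphs of cubicity $2$ and $3$ whose sphericity
exceeds their cubicity, and Maehara \cite{exceeds} showed that the sphericity
is the larger parameter for almost all complete bipartite graphs. In fact
$\cub(K_{n,n})=2\lceil\log_2n\rceil$ for $n\ge2$ \cite{roberts}, whereas
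$\sph(K_{n,n})\ge n$ \cite{dispersed}. Since $K_{n,n}$ is an intersection
graph of rectangles, a representation by boxes of arbitrary shape gives no
bound on the sphericity. These results leave the following question open:
is the sphericity bounded by a function of the cubicity, and if so, by which
one? Put
\[
\sigma(d)=\sup\{\sph(G):\cub(G)\le d\}.
\]
Complete bipartite graphs give $\sigma(d)=\Omega(2^{d/2})$. To our knowledge,
no lower bound of larger order was known, and it was not known whether even
$\sigma(2)$ is finite. We prove the following.

\begin{theorem}\label{thm:cube}
There are absolute constants $c_1,c_2>0$ such that for every $d\ge1$,
\[
\max\left\{2^d-1,\ c_1\frac{4^d}{d^4}\right\}\le\sigma(d)\le c_2\cdot4.52^d.
\]
\end{theorem}

We have not been able to close the gap between $4$ and $4.52$. If one does
not ask for a good base, then only two properties of unit cube graphs are
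needed for the upper bound. They are measured by the following parameters.

\begin{definition}
The \textbf{sign-rank} $\sr(G)$ is the least rank of a real $V\times V$
matrix $M$ such that $M_{uv}>0$ if $u=v$ or $uv\in E$, and $M_{uv}<0$
otherwise.
\end{definition}

\begin{definition}
Let $B(v,r)$ be the set of vertices at distance at most $r$ from $v$ in $G$.
The \textbf{clique growth rate} $\rho(G)$ is the least real $\rho\ge1$ such
that, for every vertex $v$ and every integer $r\ge1$, the set $B(v,r)$ can be
covered by at most $(r+1)^\rho$ cliques.
\end{definition}

\begin{theorem}\label{thm:char}
There is an absolute constant $c$ such that for every graph $G$,
\[
\max\{\sr(G)-2,\ \rho(G)/3\}\le\sph(G)\le2^{c\rho(G)}\sr(G).
\]
\end{theorem}

The lower bounds here are the usual rank and volume bounds; for the clique
cover form of the latter, see Snoeck, Bergam and Verma \cite{snoeck}. The
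upper bound says that there is no other obstruction to bounded sphericity.
One consequence is that the cube may be replaced by any convex polytope (see
the end of Section \ref{sec:char}).

\subsection{Some Definitions and Known Results}
The grid $\Z^d_\infty$ is the graph on $\Z^d$ in which $a$ and $b$ are
adjacent when $\ninf{a-b}=1$. The standard basis vectors are denoted by
$e_i$. Contact representations were studied by Maehara \cite{contact} and by
Frankl and Maehara \cite{fmContact}; we also need a weak version.

\begin{definition}
A \textbf{weak contact representation} of a graph $H$ in $\R^N$ is a family
of points $(z_a)_{a\in V(H)}$ such that $|z_a-z_b|=1$ for adjacent $a,b$, and
$|z_a-z_b|\ge1$ for distinct non-adjacent $a,b$. It is a \textbf{contact
representation} if all these inequalities are strict.
\end{definition}

The next lemma is standard. Its second part is the conversion of boxes into
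half-spaces that is used, for example, by Pach and Tardos \cite{pach}.

\begin{lemma}\label{lem:basic}
Suppose that $G$ has a representation $g$ in a normed space $X$ of dimension
$d$.
\begin{enumerate}
\item We have $\rho(G)\le3d$.
\item If the unit ball of $X$ is a polytope with $m$ facets, then
$\sr(G)\le m+1$.
\item If $X$ is Euclidean, then $\sr(G)\le d+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $B(v,r)$ lies in a ball of radius $r$. By comparing volumes, a
maximal $\frac12$-separated subset of this ball has at most
$(4r+1)^d\le(r+1)^{3d}$ points. The balls of radius $\frac12$ around these
points cover it, and the vertices mapped into any one of them form a clique.
This proves the first part.

Choose $\tau>1$ smaller than the distance between the points of any two
distinct non-adjacent vertices. If the unit ball is
$\{x:\ell_i(x)\le1,\ 1\le i\le m\}$, with each $\ell_i$ linear, put
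\[
M_{uv}=1-\sum_{i=1}^m e^{\lambda(\ell_i(g(u))-\ell_i(g(v))-\tau)}.
\]
This matrix has rank at most $m+1$, and it has the required signs when
$\lambda$ is large. If $X$ is Euclidean, take $M_{uv}=\tau^2-|g(u)-g(v)|^2$,
which has rank at most $d+2$.
\qed
\end{proof}

We need a bound for spherical codes. It is an instance of the polynomial
method of Delsarte, Goethals and Seidel \cite{dgs}, with a cubic of the kind
used by Levenshtein \cite{levenshtein}.

\begin{lemma}\label{lem:code}
Let $\gamma>0$ and $n\le1/(2\gamma^2)$. If $u_1,\ldots,u_m\in\R^n$ are unit
vectors with $\ip{u_i}{u_j}\le\gamma$ for $i\ne j$, then $m\le\gamma^{-3}$.
\end{lemma}
\begin{proof}
Let $t_{ij}=\ip{u_i}{u_j}$ and
$P(t)=(t-\gamma)(t+2\gamma)^2=t^3+3\gamma t^2-4\gamma^3$. Then
$P(t_{ij})\le0$ for $i\ne j$, and $P(1)=1+3\gamma-4\gamma^3\le2$. We have
$\sum_{i,j}t_{ij}^3=|\sum_iu_i^{\otimes3}|^2\ge0$. Also
$\sum_{i,j}t_{ij}^2\ge m^2/n$, because the Gram matrix has trace $m$ and rank
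at most $n$. Therefore
$2m\ge\sum_{i,j}P(t_{ij})\ge(3\gamma/n-4\gamma^3)m^2\ge2\gamma^3m^2$.
\qed
\end{proof}

Finally, we quote two results. The first is the main partial colouring lemma
of \cite{lm}, with starting point $0$ and with its approximation parameter
sent to $0$ by compactness. The second is used only for Theorem
\ref{thm:char}.

\begin{lemma}[Lovett and Meka \cite{lm}]\label{lem:LM}
Let $v_1,\ldots,v_m\in\R^\ell$, and let $\lambda_1,\ldots,\lambda_m\ge0$
satisfy $\sum_je^{-\lambda_j^2/16}\le\ell/16$. Then there is
$\xi\in[-1,1]^\ell$, with at least $\ell/2$ coordinates equal to $\pm1$, such
that $|\ip{\xi}{v_j}|\le\lambda_j|v_j|$ for all $j$.
\end{lemma}

\begin{lemma}[Krauthgamer and Lee \cite{kl}]\label{lem:KL}
Let $\rho\ge2$, and let $H$ be a connected graph in which every ball of radius
$r\ge1$ has at most $(r+1)^\rho$ vertices. Then $H$ is isomorphic to a
subgraph, not necessarily induced, of $\Z^D_\infty$ with $D=O(\rho\log\rho)$.
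\end{lemma}

\section{Proof of Theorem \ref{thm:cube}}\label{sec:cube}
Both bounds come from contact representations of $\Z^d_\infty$. For the lower
bound we show that Euclidean representations of all unit cube graphs yield, in
the limit, a weak contact representation of a piece of the grid. For the upper
bound we construct a contact representation of the whole grid, and then
replace each of its points by a small cluster that represents a clique.

\subsection{The Lower Bound}
Suppose that $N=\sigma(d)$ is finite, and let $W=\{0,1,\ldots,15\}^d$.

\begin{lemma}\label{lem:force}
The subgraph of $\Z^d_\infty$ induced by $W$ has a weak contact
representation in $\R^N$.
\end{lemma}
\begin{proof}
For $k\ge2$, let $G_k$ be the graph on $W\times\{0,\ldots,k-1\}$ that is
represented in the maximum norm by the points $a+\frac jk(1,\ldots,1)$. It has
the following properties.
\begin{enumerate}
\item[(i)] For $a\ne b$, the vertices $(a,j)$ and $(b,j)$ are adjacent if and
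only if $\ninf{a-b}=1$.
\item[(ii)] If $\ninf{a-b}=1$ and $j<j'$, then at least one of the pairs
$\{(a,j),(b,j')\}$ and $\{(b,j),(a,j')\}$ is non-adjacent.
\end{enumerate}
For (ii), we may assume by symmetry that $b_i-a_i=1$ for some $i$. Then the
points of $(b,j')$ and $(a,j)$ differ by more than $1$ in coordinate $i$.

Let $f_k$ be a Euclidean representation of $G_k$ in $\R^N$ with $f_k(0,0)=0$.
Every vertex is within distance $16$ of $(0,0)$ in $G_k$. Hence the $k$
configurations
\[
Z_{k,j}=(f_k(a,j))_{a\in W},\qquad 0\le j<k,
\]
lie in a compact subset of $(\R^N)^W$ that does not depend on $k$. By the
pigeonhole principle there are indices $j_k<j'_k$ with
$Z_{k,j_k}-Z_{k,j'_k}\to0$ as $k\to\infty$. Along a subsequence, both
configurations converge to the same limit $(z_a)_{a\in W}$.

By (i), $|z_a-z_b|\ge1$ if $\ninf{a-b}\ge2$, and $|z_a-z_b|\le1$ if
$\ninf{a-b}=1$. In the latter case, the distances under $f_k$ of both pairs in
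(ii), taken with $j=j_k$ and $j'=j'_k$, tend to $|z_a-z_b|$. The larger of the
two always exceeds $1$, so $|z_a-z_b|=1$.
\qed
\end{proof}

Fix such a representation and put $n=2^d$. For $a\in\{0,\ldots,14\}^d$, the set
$C_a=a+\{0,1\}^d$ is a clique of the grid. Its image is a regular simplex with
$n$ vertices and edge length $1$, and so $N\ge2^d-1$. Let $\bar z_a$ be the
centroid of this simplex.

\begin{observation}\label{obs:centroid}
We have $|z_b-\bar z_a|^2\le\frac12$ for $b\in C_a$. Moreover,
$|\bar z_a-\bar z_{a+e_i}|\le\sqrt{2/n}$ whenever both centroids are defined.
\end{observation}
\begin{proof}
The simplex is congruent to $\{e_1/\sqrt2,\ldots,e_n/\sqrt2\}$. In this model
each vertex has squared distance $\frac12(1-\frac1n)$ from the centroid, and
the centroid of any $n/2$ vertices has distance $1/\sqrt{2n}$ from it. The sets
$C_a$ and $C_{a+e_i}$ have $n/2$ common elements, so the triangle inequality
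gives the second statement.
\qed
\end{proof}

Let $\gamma=2^{10}d^2/2^d$ and $R^2=(1+\gamma)/2$. By Observation
\ref{obs:centroid}, $|\bar z_a-\bar z_0|^2\le(16d)^2\cdot2/n=\gamma/2$ for
every $a$. Consequently
\[
\frac1n\sum_{b\in C_a}|z_b-\bar z_0|^2
=\frac1n\sum_{b\in C_a}|z_b-\bar z_a|^2+|\bar z_a-\bar z_0|^2\le R^2 .
\]
The $8^d$ sets $C_a$ with $a\in\{0,2,\ldots,14\}^d$ are pairwise disjoint. From
each of them choose an element $b$ with $|z_b-\bar z_0|\le R$, and put
\[
u_b=\frac1R\left(z_b-\bar z_0,\ \sqrt{R^2-|z_b-\bar z_0|^2}\right)\in\R^{N+1}.
\]
These are $8^d$ unit vectors at pairwise distance at least $1/R$. Their
pairwise inner products are therefore at most $1-1/(1+\gamma)\le\gamma$. Since
$8^d>\gamma^{-3}$, Lemma \ref{lem:code} gives
\[
2N\ge N+1>\frac1{2\gamma^2}=\frac{4^d}{2^{21}d^4}.
\]
This proves the lower bound.

\subsection{Clique Partitions and the Skeleton}
\begin{definition}
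A finite graph $H$ is a \textbf{skeleton} of $G(V,E)$ if $V$ can be
partitioned into cliques $Q_a$, $a\in V(H)$, such that for distinct
non-adjacent $a$ and $b$ no edge of $G$ joins $Q_a$ to $Q_b$.
\end{definition}

In a contact representation of a skeleton, all the pairs of vertices whose
adjacency is still undecided are at exactly the threshold distance. An
arbitrarily small perturbation can therefore decide them. To define it, we
colour the cliques and let the colour of a vertex determine which of two
vectors it contributes to each block of coordinates. Adiga and Chandran
\cite{adiga} use a similar device for the cubicity of interval graphs, where a
periodic labelling of cliques selects the left or the right end of an interval.

\begin{lemma}\label{lem:lift}
If $G$ has a $k$-colourable skeleton $H$ with a contact representation in
$\R^N$, then $\sph(G)\le N+k(\sr(G)+1)$.
\end{lemma}
\begin{proof}
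Let $s=\sr(G)$, and write a matrix that attains the sign-rank as
$M_{uv}=\ip{p_u}{q_v}$ with $p_u,q_v\in\R^s$. Colour $H$ properly with
$1,\ldots,k$, and for $v\in Q_a$ let $\kappa(v)$ be the colour of $a$. For
$\eta>0$, define $y_v=(y_v^1,\ldots,y_v^k)\in(\R^s)^k$ by
\[
y_v^j=\begin{cases}p_v,&\text{if }j=\kappa(v),\\
\eta q_v,&\text{otherwise.}\end{cases}
\]
If $\kappa(u)\ne\kappa(v)$, then
\[
\ip{y_u}{y_v}=\eta(M_{uv}+M_{vu})+\eta^2(k-2)\ip{q_u}{q_v}.
\]
The numbers $M_{uv}$ and $M_{vu}$ are non-zero and have the same sign. Fix
$\eta$ so small that $\ip{y_u}{y_v}$ has this sign for all such pairs. Multiply
all the $y_v$ by a common positive factor so that $|y_v|\le1$, and set
\[
w_v=\left(y_v,\ \sqrt{1-|y_v|^2}\;e_{\kappa(v)}\right)\in\R^{ks+k}.
\]
These are unit vectors, and $\ip{w_u}{w_v}=\ip{y_u}{y_v}$ whenever
$\kappa(u)\ne\kappa(v)$.

Let $(z_a)$ be the contact representation. Choose $0<\varepsilon\le\frac12$
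such that $|z_a-z_b|^2>1+2\varepsilon^2$ for all distinct non-adjacent $a,b$.
Put $f(v)=(z_a,\varepsilon w_v)$ for $v\in Q_a$. For distinct $u\in Q_a$ and
$v\in Q_b$,
\[
|f(u)-f(v)|^2=|z_a-z_b|^2+2\varepsilon^2(1-\ip{w_u}{w_v}).
\]
We check that this is at most $1+2\varepsilon^2$ if and only if $uv\in E$.
\begin{enumerate}
\item Suppose $a=b$. Then $uv\in E$, and the value is at most
$4\varepsilon^2\le1$.
\item Suppose $a\ne b$ and $ab\notin E(H)$. Then $uv\notin E$, and the value
exceeds $1+2\varepsilon^2$ by the choice of $\varepsilon$.
\item Suppose $ab\in E(H)$. Then $|z_a-z_b|=1$ and $\kappa(u)\ne\kappa(v)$. The
value is at most $1+2\varepsilon^2$ exactly when $\ip{w_u}{w_v}\ge0$, that is,
when $uv\in E$.
\end{enumerate}
Thus $f$ represents $G$ with threshold $\sqrt{1+2\varepsilon^2}$.
\qed
\end{proof}

\subsection{A Contact Representation of the Grid}
We shall map $a\in\Z^d$ to a small multiple of itself, followed by coordinates
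proportional to $\cos\ip{\theta}{a}$ and $\sin\ip{\theta}{a}$ for finitely many
frequencies $\theta$. Maps of this form go back to von Neumann and Schoenberg
\cite{screw}. We first find a suitable measure on the frequencies, and then
reduce the size of its support.

Let $\alpha=0.73908\ldots$ be the solution of $\cos\alpha=\alpha$, and put
\[
\beta=\frac{2\alpha}{\pi}=0.4705\ldots,\qquad t=\beta^d,\qquad
T(x)=\frac t2\left(1+\frac{|x|^2}{d}\right).
\]
Note that $4<\beta^{-2}<4.519$. For a finite measure $\mu$ on $[-\pi,\pi]^d$
and $x\in\Z^d$, write $\widehat\mu(x)=\int\cos\ip{\theta}{x}\,d\mu(\theta)$. All
measures are non-negative.

\begin{lemma}\label{lem:kernel}
There is a measure $\mu$ on $[-\pi,\pi]^d$ with $\widehat\mu(0)=1+\frac t2$
such that $\widehat\mu(x)=T(x)$ if $\ninf{x}=1$, and
$\widehat\mu(x)\le\frac34T(x)$ if $\ninf{x}\ge2$.
\end{lemma}
\begin{proof}
Define $h$ on $[-\pi,\pi]$ by $h(\theta)=1$ if $|\theta|\le\frac\pi2+\alpha$,
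and $h(\theta)=-1$ otherwise. Its Fourier coefficients
$h_k=\frac1{2\pi}\int_{-\pi}^{\pi}h(\theta)\cos k\theta\,d\theta$ are
\[
h_0=\frac{2\alpha}{\pi},\qquad
h_k=\frac{2\sin\left(k(\frac\pi2+\alpha)\right)}{\pi k}\quad(k\ne0).
\]
The choice of $\alpha$ gives $h_0=h_{\pm1}=\beta$. For $|k|\ge2$ we have
$|h_k|\le1/\pi\le\frac34\beta$. Let
\[
\Psi(\theta)=\frac12\prod_{j=1}^dh(\theta_j)
+\frac\beta d\sum_{i=1}^d\cos\theta_i\prod_{j\ne i}h(\theta_j).
\]
Since $|\Psi|\le\frac12+\beta<1$, we may let $\mu$ be the measure with density
$(1+\Psi)/(2\pi)^d$.

Let $n_1(x)$ be the number of coordinates of $x$ that equal $\pm1$. The
function $\Psi$ is even in each variable, and the $k$th Fourier coefficient of
$\beta\cos\theta$ is $\frac12h_k$ for $k=\pm1$ and $0$ otherwise. Hence
\[
\frac1{(2\pi)^d}\int\Psi(\theta)\cos\ip{\theta}{x}\,d\theta
=\frac12\left(1+\frac{n_1(x)}d\right)\prod_{j=1}^dh_{x_j}.
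\]
The left-hand side is $\widehat\mu(x)$ for $x\ne0$, and $\widehat\mu(0)-1$ for
$x=0$. If $\ninf{x}\le1$, the product equals $t$ and $n_1(x)=|x|^2$. If
$\ninf{x}\ge2$, the product has absolute value at most $\frac34t$ and
$n_1(x)\le|x|^2$.
\qed
\end{proof}

Independent sampling from $\mu$ would preserve the equalities in Lemma
\ref{lem:kernel} only approximately. Iterated partial colouring preserves them
exactly.

\begin{lemma}\label{lem:sparse}
Let $\mu$ be a measure of mass at most $2$ on $\Omega=[-\pi,\pi]^d$. Let
$\varphi_1,\ldots,\varphi_m:\Omega\to[-1,1]$ be continuous, where $m\ge2$ and
$\varphi_1\equiv1$. Let $1\le D\le m$ and $\varepsilon>0$. Then there is a
measure $\nu$, supported on $O(D+\varepsilon^{-2}\ln m)$ points, such that
$\int\varphi_j\,d\nu=\int\varphi_j\,d\mu$ for $j\le D$ and
$|\int\varphi_j\,d\nu-\int\varphi_j\,d\mu|\le\varepsilon$ for $j>D$.
\end{lemma}
\begin{proof}
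The mean of $(\varphi_1,\ldots,\varphi_m)$ with respect to $\mu$ lies in the
convex hull of its compact range. So there is a finitely supported measure
$\nu$ with the same $m$ integrals as $\mu$. Let
$n_0=\max\{100D,(200/\varepsilon)^2\ln m\}$. As long as the support of $\nu$
has size $n>n_0$, we perform the following step.

Let $I$ consist of the $\ell=\lfloor n/2\rfloor$ lightest points of the
support. Each has weight at most $4/n$, so the vectors
$v_j=(\nu(\theta)\varphi_j(\theta))_{\theta\in I}$ satisfy
$|v_j|\le\sqrt{8/n}$. Put $\lambda_j=0$ for $j\le D$ and
$\lambda_j=4\sqrt{\ln m}$ for $j>D$. Then
$\sum_je^{-\lambda_j^2/16}\le D+1\le\ell/16$, and Lemma \ref{lem:LM} provides a
vector $\xi\in[-1,1]^I$. Replacing $\xi$ by $-\xi$ if necessary, we may assume
that at least $\ell/4\ge n/9$ of its coordinates equal $-1$. Multiply the
weight of each $\theta\in I$ by $1+\xi_\theta$.

The weights remain non-negative, and at most $8n/9$ of them are positive. The
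first $D$ integrals, which include the mass, do not change. Each of the others
changes by at most $8\sqrt{2(\ln m)/n}$. Summing over the steps from the last
to the first, its total change is at most
\[
8\sqrt{\frac{2\ln m}{n_0}}\;\sum_{i\ge0}\left(\frac89\right)^{i/2}
<200\sqrt{\frac{\ln m}{n_0}}\le\varepsilon .
\]
When the process stops, the support has at most $n_0$ points.
\qed
\end{proof}

\begin{lemma}\label{lem:grid}
The grid $\Z^d_\infty$ has a contact representation in dimension
$O(d^2\beta^{-2d})$.
\end{lemma}
\begin{proof}
Let $X=\{x\in\Z^d:|x|^2\le4d/t\}$. This set contains $\{-1,0,1\}^d$, and
$\ln|X|=O(d^2)$. Apply Lemma \ref{lem:sparse} to the measure $\mu$ of Lemma
\ref{lem:kernel} and the functions $\cos\ip{\theta}{x}$, $x\in X$. Take
$\varepsilon=t/16$, and require equality for the $D=3^d$ vectors with
$\ninf{x}\le1$. We obtain a measure $\nu$ whose support $\Theta$ has size
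$O(3^d+d^2/t^2)=O(d^2\beta^{-2d})$. It satisfies $\widehat\nu(0)=1+\frac t2$,
and $\widehat\nu(x)=T(x)$ for $\ninf{x}=1$.

We claim that $\widehat\nu(x)<T(x)$ whenever $\ninf{x}\ge2$. If $x\in X$, then
$\widehat\nu(x)\le\frac34T(x)+\frac t{16}<T(x)$, because $T(x)\ge\frac t2$. If
$x\notin X$, then $\widehat\nu(x)\le\widehat\nu(0)<2<T(x)$.

For $a\in\Z^d$ define
\[
z_a=\left(\sqrt{t/d}\;a,\
\Bigl(\sqrt{\nu(\theta)}\cos\ip{\theta}{a},\
\sqrt{\nu(\theta)}\sin\ip{\theta}{a}\Bigr)_{\theta\in\Theta}\right)
\in\R^{d+2|\Theta|}.
\]
With $x=a-b$, we get
\[
|z_a-z_b|^2=\frac{t|x|^2}d+2\widehat\nu(0)-2\widehat\nu(x)
=2+2\bigl(T(x)-\widehat\nu(x)\bigr).
\]
This equals $2$ if $\ninf{x}=1$ and exceeds $2$ if $\ninf{x}\ge2$. So the
points $z_a/\sqrt2$ form a contact representation.
\qed
\end{proof}

\subsection{Proof of $\sigma(d)=O(4.52^d)$}
Let $g$ represent $G$ in $(\R^d,\ninf{\cdot})$, and for $a\in\Z^d$ let
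$Q_a=\{v:g(v)\in a+[0,1)^d\}$. Each $Q_a$ is a clique, and no edge joins $Q_a$
to $Q_b$ if $\ninf{a-b}\ge2$. Hence the subgraph of $\Z^d_\infty$ induced by
$\{a:Q_a\ne\varnothing\}$ is a skeleton of $G$. Reducing the coordinates modulo
$2$ colours it properly with $2^d$ colours. By Lemma \ref{lem:basic},
$\sr(G)\le2d+1$. Lemmas \ref{lem:lift} and \ref{lem:grid} now give
\[
\sph(G)\le O(d^2\beta^{-2d})+2^d(2d+2)=O(4.52^d).
\]
This completes the proof of Theorem \ref{thm:cube}.

\section{Proof of Theorem \ref{thm:char}}\label{sec:char}
The lower bound is contained in Lemma \ref{lem:basic}. For the upper bound we
may assume that $G$ is connected: neither $\sr$ nor $\rho$ increases on passing
to a component, and representations of the components can be placed far apart.
Let $\rho=\rho(G)$. We find a skeleton of polynomial growth and construct a
contact representation of it.

\subsection{A Skeleton of Polynomial Growth}
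\begin{lemma}\label{lem:skeleton}
The graph $G$ has a connected skeleton $H$ in which every ball of radius
$r\ge1$ has at most $(r+1)^{3\rho}$ vertices.
\end{lemma}
\begin{proof}
Let $I$ be a maximal independent set of $G$. Assign to each vertex a
\emph{centre} in $I$ that is equal or adjacent to it. The vertices with centre
$u$ lie in $B(u,1)$, so they can be partitioned into at most $2^\rho$ non-empty
cliques. Take all these cliques as the vertices of $H$, and join two of them if
some edge of $G$ does. Then $H$ is a connected skeleton.

The centres of adjacent cliques are at distance at most $3$ in $G$. Thus the
centres of the cliques in a ball of radius $r$ in $H$ lie in a ball of radius
$3r$ in $G$. They are independent, so there are at most $(3r+1)^\rho$ of them.
The ball in $H$ therefore has at most $(6r+2)^\rho\le(r+1)^{3\rho}$ vertices.
\qed
\end{proof}

\subsection{Contact Representations of Subgraphs of the Grid}
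Lemmas \ref{lem:KL} and \ref{lem:grid} would already give Theorem
\ref{thm:char} with $\rho\log(2\rho)$ in the exponent. The next lemma removes
the logarithm. Like the bound of Frankl and Maehara \cite{fmJL}, it relies on
nearly orthogonal vectors. Here, however, the edge lengths must be exact and
the dimension must not depend on the number of vertices.

\begin{lemma}\label{lem:subgraph}
Let $\Delta\ge1$. Every finite subgraph $H$ of $\Z^D_\infty$, not necessarily
induced, with maximum degree at most $\Delta$ has a contact representation in
dimension $O(\Delta^4D\log(2\Delta D))$.
\end{lemma}
\begin{proof}
Put $\gamma=1/(2\Delta)$, $\delta=\sqrt{2\gamma/D}$ and
$L=\lceil2/\delta\rceil+2$. An \emph{item} is a singleton $\{a\}$ with
$a\in V(H)$, or an edge $\{a,b\}$ of $H$. Let $S_a$ be the set of items that
contain $a$, so that $|S_a|\le\Delta+1$. We give each item $o$ two labels.

The first is a colour $\kappa(o)$. We require that distinct items $o\in S_a$
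and $o'\in S_b$ have different colours whenever $a=b$ or $ab\in E(H)$. Greedy
colouring achieves this with at most $2(\Delta+1)^2$ colours. For the second
label, choose an element of $o$, called its \emph{anchor}, and let
$\res(o)\in(\Z/L\Z)^D$ be the residue of the anchor modulo $L$.

Choose unit vectors $u_r$, $r\in(\Z/L\Z)^D$, with
$|\ip{u_r}{u_{r'}}|\le\gamma/2$ for $r\ne r'$. By Hoeffding's inequality and
the union bound, normalized random sign vectors of dimension
$O(\gamma^{-2}D\ln L)$ have this property with positive probability.

Give the edge $\{a,b\}$ the weight
$w_{\{a,b\}}=\gamma+\delta^2|a-b|^2/2$. Since $|a-b|^2\le D$, this is at most
$1/\Delta$. So we can give $\{a\}$ a non-negative weight for which
$\sum_{o\in S_a}w_o=1$. Define
\[
y_a=\sum_{o\in S_a}\sqrt{w_o}\;e_{\kappa(o)}\otimes u_{\res(o)},
\qquad z_a=(\delta a,\ y_a).
\]
The items in $S_a$ have distinct colours, so $|y_a|=1$. The dimension is as
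claimed. For $a\ne b$ there are three cases.
\begin{enumerate}
\item Suppose $ab\in E(H)$. Items $o\in S_a$ and $o'\in S_b$ have the same
colour only if $o=o'=\{a,b\}$. Hence $\ip{y_a}{y_b}=w_{\{a,b\}}$, and
\[
|z_a-z_b|^2=\delta^2|a-b|^2+2-2w_{\{a,b\}}=2-2\gamma.
\]
\item Suppose $ab\notin E(H)$ and $\ninf{a-b}\ge L-2$. Then
$|z_a-z_b|\ge\delta(L-2)\ge2$.
\item Suppose $ab\notin E(H)$ and $\ninf{a-b}<L-2$. Let $o\in S_a$ and
$o'\in S_b$ have the same colour. They are distinct, and hence disjoint by the
colouring rule. Their anchors are therefore distinct and differ by less than
$L$ in every coordinate, so $\res(o)\ne\res(o')$. Each colour occurs at most
once in $S_a$ and at most once in $S_b$. The Cauchy--Schwarz inequality now
gives $|\ip{y_a}{y_b}|\le\gamma/2$, and so $|z_a-z_b|^2\ge2-\gamma$.
\end{enumerate}
Thus the points $z_a/\sqrt{2-2\gamma}$ form a contact representation.
\qed
\end{proof}

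Let $H$ be the skeleton given by Lemma \ref{lem:skeleton}. Its balls of radius
$1$ have at most $8^\rho$ vertices, so its maximum degree and its chromatic
number are at most $8^\rho$. By Lemma \ref{lem:KL}, it is a subgraph of
$\Z^D_\infty$ with $D=O(\rho\log(3\rho))$. By Lemma \ref{lem:subgraph}, it has a
contact representation in dimension $2^{O(\rho)}$. Lemma \ref{lem:lift} then
yields
\[
\sph(G)\le2^{O(\rho)}+8^\rho(\sr(G)+1)\le2^{c\rho}\sr(G)
\]
for an absolute constant $c$, and Theorem \ref{thm:char} follows.

\begin{corollary}\label{cor:class}
A class of graphs has bounded sphericity if and only if it has bounded
sign-rank and bounded clique growth rate.
\end{corollary}

\begin{corollary}
Let $P\subset\R^d$ be a $d$-dimensional convex polytope whose difference body
$P-P$ has $m$ facets. Every intersection graph of translates of $P$ has
sphericity at most $2^{O(d)}m$.
\end{corollary}
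\begin{proof}
The translates $x+P$ and $y+P$ meet if and only if $x-y\in P-P$. So the graph
has a representation in the norm whose unit ball is $P-P$. By Lemma
\ref{lem:basic} it satisfies $\rho\le3d$ and $\sr\le m+1$, and Theorem
\ref{thm:char} applies.
\qed
\end{proof}

Neither condition in Corollary \ref{cor:class} implies the other. The graph
$K_{n,n}$ has $\rho\ge\log_2n$. Its sign-rank is at most $4$, as is shown by
the matrix with entries $\frac12-(i-j)^2+n^2(s-s')^2$, indexed by the vertices
$(s,i),(s',j)\in\{0,1\}\times\{1,\ldots,n\}$. On the other hand, complements of
bipartite graphs have $\rho=1$ and can have arbitrarily large sign-rank
\cite{afr}. Finally, the exponential dependence on $\rho$ in Theorem
\ref{thm:char} is necessary: graphs of cubicity at most $d$ have $\rho\le3d$
and $\sr\le2d+1$, and by Theorem \ref{thm:cube} some of them have sphericity
$\Omega(4^d/d^4)$.

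\end{document}
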